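\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\B{\mathbb{B}}
\newcommand\D{\mathbb{D}}
\newcommand\E{\mathbb{E}}
\newcommand\Nstar{\N^*}
\newcommand\pow{\mathcal{P}}
\newcommand\cee{\mathfrak{c}}
\newcommand\CH{\mathsf{CH}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\CO{\operatorname{CO}}
\newcommand\RO{\operatorname{RO}}

\begin{document}

\title[A short construction of a universal autohomeomorphism]
      {A short construction of a universal autohomeomorphism of $\Nstar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hart and van Mill proved that $\Nstar$ has a universal autohomeomorphism
under~$\CH$.
We derive this directly from Parovi\v{c}enko's characterization of~$\Nstar$.
We also give a separable example to show that trivial autohomeomorphisms
are never universal.
\end{abstract}

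\maketitle

\section*{Introduction}

The subject of this note is a theorem about $\Nstar=\beta\N\setminus\N$.
Call an autohomeomorphism~$h$ of~$\Nstar$ \emph{universal} if, whenever
$X$~is a closed subspace of~$\Nstar$ and $g$~is an autohomeomorphism of~$X$,
some embedding $e:X\to\Nstar$ satisfies $h\circ e=e\circ g$.
In~\cite{HvM} Hart and van Mill showed that the Continuum Hypothesis
($\CH$) provides such an~$h$, and that $h$~can never be trivial.

Their construction starts from the map $(f,p)\mapsto(f,f(p))$ on the product
of the autohomeomorphism group of~$\Nstar$ with~$\Nstar$ itself, where the
group has the $G_\delta$-modification of the compact-open topology.
They show that this product is an ultraparacompact $F$-space of weight~$\cee$
and then compactify it.
Two substantial consequences of~$\CH$ are each applied twice: compact
zero-dimensional $F$-spaces of weight~$\cee$ embed into~$\Nstar$ as nowhere
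dense $P$-sets~\cite{BFM}, and homeomorphisms between nowhere dense closed
$P$-sets extend to~$\Nstar$~\cite{vDvM}.
Proofs of these two theorems by Fra\"{\i}ss\'e theory are given in~\cite{KKT}.

We shall need neither theorem, nor any topology on the group.
We multiply the clopen algebras of all pairs $(X,g)$, pass to a subalgebra
of cardinality~$\cee$, and take the eventually constant $\omega_1$-sequences
in that subalgebra, modulo those of finite support.
All of this is done in~$\ZFC$, and the automorphisms act coordinatewise
throughout, so nothing has to be extended.
Apart from Stone duality the only result that we quote in this proof is
Parovi\v{c}enko's theorem, which tells us that under~$\CH$ we have
built~$\pow(\N)/\mathrm{fin}$.

Two ideas are taken from~\cite{HvM}: running all the maps side by side,
and closing off to obtain an algebra of cardinality~$\cee$.
Our use of~$\omega_1$ is related to the familiar use of $\omega_1+1$ in making
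nowhere dense $P$-sets in Parovi\v{c}enko spaces,
see~\cite[Section~1.4]{vM}.
With the automorphisms left out it amounts to a proof of Louveau's embedding
theorem~\cite{L}.

We treat trivial autohomeomorphisms as well, in a section that is independent
of the main proof.
The example in~\cite{HvM} rests on an embedding theorem for \v{C}ech-Stone
compactifications of $P$-spaces from~\cite{DvM}.
Ours is separable and extremally disconnected, and so it is easy to embed.

\section{Preliminaries}\label{sec.prelim}

Unexplained terminology is as in~\cite{vM}.
We write $\CO(X)$ for the algebra of clopen subsets of~$X$.
An autohomeomorphism~$g$ of~$X$ induces the automorphism~$\hat g$ of~$\CO(X)$
given by $\hat g(U)=g^{-1}[U]$.

Let $\varphi$ and~$\psi$ be automorphisms of Boolean algebras $\A$ and~$\B$
respectively.
We say that $(\A,\varphi)$ \emph{maps onto} $(\B,\psi)$ if there is a surjective
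homomorphism $\pi:\A\to\B$ with $\pi\circ\varphi=\psi\circ\pi$.
This relation is transitive.
By Stone duality $h$~is universal if and only if $(\CO(\Nstar),\hat h)$ maps
onto $(\CO(X),\hat g)$ for every non-empty closed $X\subseteq\Nstar$ and every
autohomeomorphism~$g$ of~$X$.

Two sequences $\langle a_n:n\in\omega\rangle$ and
$\langle b_n:n\in\omega\rangle$ in a Boolean algebra are \emph{orthogonal} if
$a_m\wedge b_n=0$ for all $m$ and~$n$.
A \emph{separator} for them is an element~$c$ with $a_n\le c$ and
$b_n\wedge c=0$ for all~$n$.
An algebra has the \emph{separation property} if it contains a separator for
each of its orthogonal pairs of sequences.

Clearly $\pow(\N)$ has this property, and it is preserved by products.
It is also preserved by surjective homomorphisms, by the following standard
argument.
Lift an orthogonal pair in the image to sequences $\langle a_n:n\in\omega\rangle$
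and $\langle b_n:n\in\omega\rangle$ in the domain.
The elements $a_n\setminus\bigvee_{k\le n}b_k$ and
$b_n\setminus\bigvee_{k\le n}a_k$ have the same images as $a_n$ and~$b_n$, and
they form an orthogonal pair.
The image of a separator for this pair is a separator for the given one.
In particular $\CO(X)$ has the separation property when $X$~is closed
in~$\Nstar$, because the homomorphism $A\mapsto A^*\cap X$ maps $\pow(\N)$
onto~$\CO(X)$.

\section{Can a trivial autohomeomorphism be universal?}

Recall that $h$~is \emph{trivial} if it is induced by a bijection~$b$ between
two cofinite subsets of~$\N$.
An autohomeomorphism~$g$ of a space is \emph{mixing} if for any two non-empty
open sets $U$ and~$V$ we have $U\cap g^{-n}[V]\ne\emptyset$ for all sufficiently
large~$n$.
We show that \emph{a trivial autohomeomorphism is not mixing on any closed
invariant set with more than one point}.
The argument is a colouring of the kind used by Kat\v{e}tov in~\cite{K}.

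Let $h$ be induced by~$b$ and suppose that it is mixing on such a set~$X$.
Let $F$ be the set of fixed points of~$b$, and let $D$ consist of one point from
each cycle of~$b$ of odd length at least~$3$.

The set $X$ misses~$F^*$.
Otherwise $X$ would have disjoint non-empty open subsets $U$ and~$V$ with $h$~the
identity on~$U$, which is incompatible with mixing.
It also misses~$D^*$, because $D\cap b^n[D]=\emptyset$, and hence
$D^*\cap h^{-n}[D^*]=\emptyset$, whenever $n$~is a power of~$2$.

Put $S=\operatorname{dom}b\setminus(F\cup D)$, so that $X\subseteq S^*$.
The graph on~$\N$ with edges $\{x,b(x)\}$, for $x\in S$, has no loops and no odd
cycles.
Hence there is a set $E\subseteq\N$ that contains exactly one of $x$ and~$b(x)$
for each $x\in S$.
Then $h$ interchanges $U=X\cap E^*$ and $X\setminus U$.
So $U$~is non-empty and $U\cap h^{-n}[U]=\emptyset$ for all odd~$n$,
a contradiction.

\subsection*{A mixing subspace}

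Let $X$ be the Stone space of the regular open algebra~$\RO(2^\Z)$, and let
$g$ be the autohomeomorphism of~$X$ induced by the shift of~$2^\Z$.
The shift is mixing and finite meets in~$\RO(2^\Z)$ are intersections,
so $g$~is mixing too.

It is well known that $X$ embeds into~$\Nstar$; here is the reason.
List the non-empty basic clopen subsets of~$2^\Z$ as
$\langle W_n:n\in\N\rangle$, each one infinitely often, and pick ultrafilters
$u_n\in X$ with $W_n\in u_n$.
Then $U\mapsto\{n:U\in u_n\}^*$ embeds $\RO(2^\Z)$ into~$\CO(\Nstar)$.
Sikorski's theorem~\cite{S} says that a homomorphism from a subalgebra of a
Boolean algebra into a complete Boolean algebra extends to the whole algebra.
Applied to the inverse of our embedding it yields a homomorphism
from~$\CO(\Nstar)$ onto~$\RO(2^\Z)$, and dually an embedding of~$X$
into~$\Nstar$.

No trivial autohomeomorphism extends a copy of~$g$, so none is universal.
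Consequently, if all autohomeomorphisms of~$\Nstar$ are trivial then there is
no universal one.

\section{The construction under $\CH$}

We now prove the main theorem:
\emph{$\CH$ implies that $\Nstar$ has a universal autohomeomorphism}.

We use Parovi\v{c}enko's theorem~\cite{P}, see also
\cite[Corollary~1.2.4]{vM}.
It states that under~$\CH$ a Boolean algebra is isomorphic to~$\CO(\Nstar)$
provided that
\begin{enumerate}
\item it has cardinality~$\cee$,
\item it has the separation property, and
\item whenever $d_0\ge d_1\ge\cdots$ are non-zero, there are two disjoint
      non-zero elements that lie below every~$d_n$.
\end{enumerate}
For the Stone space these conditions say that the weight is~$\cee$, that it is
an $F$-space, and that non-empty $G_\delta$-sets have infinite interior.

Let $I$ be the set of all pairs $(X,g)$, where $X$~is a non-empty closed subset
of~$\Nstar$ and $g$~is an autohomeomorphism of~$X$.
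Step~1 produces an algebra that satisfies (1) and~(2), with an automorphism that
accounts for all members of~$I$.
Step~2 takes care of~(3).

\subsection*{Step 1}

Consider the product
$$
\A=\prod_{(X,g)\in I}\CO(X)
$$
and its automorphism~$\varphi$ that acts as~$\hat g$ in coordinate~$(X,g)$.
By Section~\ref{sec.prelim} the algebra~$\A$ has the separation property.

We define an increasing sequence $\langle\B_\alpha:\alpha<\omega_1\rangle$ of
subalgebras of~$\A$, each of cardinality at most~$\cee$.
The first consists of the elements
$$
\langle A^*\cap X:(X,g)\in I\rangle,\qquad A\subseteq\N.
$$
The algebra $\B_{\alpha+1}$ is generated by $\B_\alpha$, $\varphi[\B_\alpha]$,
$\varphi^{-1}[\B_\alpha]$, and one separator for each orthogonal pair of
sequences in~$\B_\alpha$; there are at most $\cee^{\aleph_0}=\cee$ such pairs.
At limits we take unions.

Let $\B=\bigcup_{\alpha<\omega_1}\B_\alpha$.
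Then $|\B|\le\cee$ and $\varphi$~restricts to an automorphism of~$\B$, which we
also call~$\varphi$.
Each countable subset of~$\B$ lies in some~$\B_\alpha$, so $\B$~has the
separation property.

The projection to coordinate $(X,g)$ already maps $\B_0$ onto~$\CO(X)$.
Therefore \emph{$(\B,\varphi)$ maps onto $(\CO(X),\hat g)$ for all $(X,g)\in I$}.
The case $X=\Nstar$ shows that $|\B|=\cee$.

\subsection*{Step 2}

Let $\E$ be the algebra of eventually constant functions $f:\omega_1\to\B$, with
pointwise operations.
Let $J$ be the ideal of those~$f$ whose support $\{\alpha:f(\alpha)\ne0\}$ is
finite, and put
$$
\D=\E/J.
$$
The automorphism $f\mapsto\varphi\circ f$ of~$\E$ maps $J$ onto itself, so it
induces an automorphism~$\psi$ of~$\D$.
The map that sends $f$ to its eventual value is a homomorphism from~$\E$
onto~$\B$.
It vanishes on~$J$, and the eventual value of $\varphi\circ f$ is the image
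under~$\varphi$ of that of~$f$.
Thus \emph{$(\D,\psi)$ maps onto $(\B,\varphi)$}.

We check that $\D$ meets Parovi\v{c}enko's three conditions.

\subsubsection*{Cardinality}
A member of~$\E$ is determined by a countable initial segment that reaches the
point from which it is constant.
Hence $\cee=|\B|\le|\D|\le|\E|\le\aleph_1\cdot\cee^{\aleph_0}=\cee$.

\subsubsection*{Separation}
Given an orthogonal pair of sequences in~$\E$, take $\delta<\omega_1$ such that
all their terms are constant on~$[\delta,\omega_1)$.
Choose a separator in~$\B$ in each coordinate $\alpha\le\delta$, and repeat the
choice made at~$\delta$ in all later coordinates.
The result is a separator in~$\E$.
So $\E$ has the separation property, and hence so does its quotient~$\D$.

\subsubsection*{Lower bounds}
Let $d_0\ge d_1\ge\cdots$ be non-zero in~$\D$ and let $f_n\in\E$ represent~$d_n$.
Replacing $f_n$ by $f_0\wedge\dots\wedge f_n$ we may assume that
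$f_0\ge f_1\ge\cdots$ in~$\E$.
All supports are infinite, so we can pick distinct ordinals~$\alpha_n$ with
$f_n(\alpha_n)\ne0$.
Define $u(\alpha_n)=f_n(\alpha_n)$ for even~$n$, and let $u$ be~$0$ elsewhere.
Define $v$ likewise, using the odd~$n$.

The supports of $u$ and~$v$ are disjoint and countably infinite, so these
functions are eventually~$0$ and represent disjoint non-zero elements of~$\D$.
If $n\ge m$ then $f_n(\alpha_n)\le f_m(\alpha_n)$.
Hence $u\vee v\le f_m$ outside the finite set $\{\alpha_n:n<m\}$, and both
elements lie below every~$d_m$.

\subsubsection*{Conclusion}
Now assume~$\CH$.
Then $\D$ is isomorphic to~$\CO(\Nstar)$, and the isomorphism carries $\psi$
to~$\hat h$ for some autohomeomorphism~$h$ of~$\Nstar$.
The pair $(\CO(\Nstar),\hat h)$ maps onto $(\B,\varphi)$, which in turn maps onto
$(\CO(X),\hat g)$ for every $(X,g)\in I$.
Therefore $h$~is universal.
\qed

\begin{thebibliography}{10}

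\bibitem{BFM}
B. Balcar, R. Frankiewicz, and C. Mills,
\emph{More on nowhere dense closed $P$-sets},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{28} (1980), 295--299.

\bibitem{vDvM}
E. K. van Douwen and J. van Mill,
\emph{The homeomorphism extension theorem for $\beta\omega\setminus\omega$},
Ann. New York Acad. Sci. \textbf{704} (1993), 345--350.

\bibitem{DvM}
A. Dow and J. van Mill,
\emph{An extremally disconnected Dowker space},
Proc. Amer. Math. Soc. \textbf{86} (1982), 669--672.

\bibitem{HvM}
K. P. Hart and J. van Mill,
\emph{Universal autohomeomorphisms of $\Nstar$},
Proc. Amer. Math. Soc. Ser.~B \textbf{9} (2022), 71--74; arXiv:2108.12906.

\bibitem{K}
M. Kat\v{e}tov,
\emph{A theorem on mappings},
Comment. Math. Univ. Carolinae \textbf{8} (1967), 431--433.

\bibitem{KKT}
W. Kubi\'s, A. Kucharski, and S. Turek,
\emph{On generic topological embeddings},
arXiv:2310.05043.

\bibitem{L}
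A. Louveau,
\emph{Caract\'erisation des sous-espaces compacts de $\beta\mathbf{N}$},
Bull. Sci. Math. (2) \textbf{97} (1973), 259--263.

\bibitem{vM}
J. van Mill,
\emph{An introduction to $\beta\omega$},
Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 503--567.

\bibitem{P}
I. I. Parovi\v{c}enko,
\emph{On a universal bicompactum of weight $\aleph$},
Dokl. Akad. Nauk SSSR \textbf{150} (1963), 36--39.

\bibitem{S}
R. Sikorski,
\emph{A theorem on extension of homomorphisms},
Ann. Soc. Polon. Math. \textbf{21} (1948), 332--335.

\end{thebibliography}

\end{document}
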